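# A Short Proof of the Power-Distortion Tradeoff for Linear Coherent Collaborative Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network is considered in which sensors linearly combine the observations of their neighbors and transmit the results over a coherent multiple access channel. For a fixed topology, Kar and Varshney showed that one generalized eigenvalue equation determines both the least distortion for a given cumulative power and the least power for a given distortion. Their theorem is proved here by checking that every solution of this equation, with positive power and information, is optimal for both problems at once. The check consists of subtracting from a competing weight vector the multiple of the solution that cancels its signal. Duality theory, the Rayleigh–Ritz theorem and matrix square roots are not needed.

## I. Introduction

A sensor network can improve its estimate of a random parameter by letting neighboring nodes share observations before they report to a fusion center (FC). Each transmitting node sends a linear combination of the observations available to it, and the signals add coherently in the channel. The combining weights determine both the power spent and the distortion at the FC.

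Without collaboration, the tradeoff between these quantities was found by Xiao et al. [3]. Kar and Varshney solved the problem for an arbitrary fixed topology, first with known gains [2] and then with gains known only through their second order statistics [1, Theorem 1]. The latter theorem is our subject. Its original proof passes to a nonconvex quadratic program with one constraint, invokes strong duality for such programs [4, Appendix B], and evaluates the multiplier in the Karush–Kuhn–Tucker conditions.

A more elementary route is familiar from relay beamforming [5]. Its simplest version known to us is that of Jiang, Chen and Swindlehurst [6, Sections III-A and IV-A], which is written for sensors that do not collaborate but carries over. It treats the two optimization problems separately. In each, the constraint is shown to be active, and the problem is then rewritten as the maximization of a Rayleigh quotient.

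These proofs start from an optimizer and arrive at an eigenvector. We go in the opposite direction. The contributions are the following.

- One cancellation argument (Lemma 1) solves both problems. It also shows that their constraints are active, that their values are inverse to each other, and which eigenvalue is the right one.
- The resulting proof covers the whole of [1, Theorem 1], and shows in addition that the optimal weights are unique up to sign.

The ingredients are classical. Splitting a weight vector into a candidate and a signal-free remainder is the usual argument for the Gauss–Markov theorem and for the optimality of Capon's beamformer [7]. It is also one way to prove the Cauchy–Schwarz inequality. Certifying a stationary point by a semidefinite matrix is standard in trust region theory [8]. The closed form (12) is deduced from the theorem in [1], and a monotonicity argument giving a unique positive root appears, for known gains, in [2, Appendix A]. We claim only the shorter proof.

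Section II describes the model. Section III gives the proof and compares it with the earlier ones, and Section IV concludes. The Appendix evaluates the infinite-power endpoint of the tradeoff.

## II. Problem Formulation

### A. Linear Sensing and Spatial Collaboration

We use the model of [1]. A zero-mean scalar $\theta$ of variance $\eta^2>0$ is observed by $N$ sensors as $\mathbf x=\tilde{\mathbf h}\theta+\boldsymbol\epsilon$. The gains $\tilde{\mathbf h}$ have mean $\mathbf h$, and the noise $\boldsymbol\epsilon$ has mean zero. As in [1], $\mathbf E_{\mathsf x}=\mathbb E[\mathbf x\mathbf x^T]$ is positive definite.

The topology is an $M\times N$ zero-one matrix $\mathbf A$. The $M$ transmitting nodes send $\mathbf W\mathbf x$, where $W_{mn}=0$ whenever $A_{mn}=0$. We list the $L$ free entries of $\mathbf W$ in a vector $\mathbf w$, with $w_l=W_{m_ln_l}$. The cumulative transmission power is

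$$P_{\mathbf w}=\operatorname{Tr}[\mathbf W\mathbf E_{\mathsf x}\mathbf W^T].\tag{1}$$

### B. Coherent Channel and Linear Estimation

The FC receives

$$y=\tilde{\mathbf g}^T\mathbf W\mathbf x+u,\tag{2}$$

where the channel gains $\tilde{\mathbf g}$ have mean $\mathbf g$, and $u$ has mean zero and variance $\xi^2>0$. The variables $\theta,\tilde{\mathbf h},\boldsymbol\epsilon,\tilde{\mathbf g},u$ are independent and have finite second moments. The distortion of the best linear estimate, and the equivalent Fisher information, are

$$D_{\mathbf w}=\eta^2-\frac{(\mathbb E[y\theta])^2}{\mathbb E[y^2]},\qquad J_{\mathbf w}=\frac1{D_{\mathbf w}}-\frac1{\eta^2}.\tag{3}$$

### C. Problem Statement

Lower distortion means higher information. For $P,J>0$, the two problems are therefore

$$J_{\mathsf{opt}}(P)=\max\{J_{\mathbf w}:P_{\mathbf w}\le P\},\qquad P_{\mathsf{opt}}(J)=\min\{P_{\mathbf w}:J_{\mathbf w}\ge J\}.\tag{4}$$

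That these extrema are attained will be part of the proof. We write $P_\xi=P/\xi^2$ and $J_0^{\mathbf A}=\sup_{\mathbf w}J_{\mathbf w}$.

## III. Main Result: Ideal Collaborative Power Allocation

### A. Explicit formulation in the free weights

Let $b_l=g_{m_l}h_{n_l}$ and $e_l=\tilde g_{m_l}x_{n_l}-b_l\theta$. Then

$$y=(\mathbf b^T\mathbf w)\theta+\mathbf e^T\mathbf w+u,\tag{5}$$

and the three terms are zero-mean and uncorrelated. Hence (1) and (3) become

$$P_{\mathbf w}=\mathbf w^T\boldsymbol\Omega_{\mathsf P}\mathbf w,\qquad J_{\mathbf w}=\frac{\mathbf w^T\boldsymbol\Omega_{\mathsf{JN}}\mathbf w}{\mathbf w^T\boldsymbol\Omega_{\mathsf{JD}}\mathbf w+\xi^2},\tag{6}$$

with symmetric matrices

$$\boldsymbol\Omega_{\mathsf P}\succ0,\qquad \boldsymbol\Omega_{\mathsf{JD}}=\mathbb E[\mathbf e\mathbf e^T]\succeq0,\qquad \boldsymbol\Omega_{\mathsf{JN}}=\mathbf b\mathbf b^T.$$

These are the matrices of [1], where $\mathbf b$ is written $\mathbf G\mathbf h$. We take $\mathbf b\neq\mathbf 0$, since otherwise $J_{\mathbf w}\equiv0$ and there is no tradeoff.

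### B. Cumulative power constraint

For $P,J>0$, define

$$\mathbf Z=\mathbf Z(P,J)=\frac{\boldsymbol\Omega_{\mathsf P}}{P_\xi}-\frac{\boldsymbol\Omega_{\mathsf{JN}}}{J}+\boldsymbol\Omega_{\mathsf{JD}}.\tag{7}$$

By (6), the requirements $P_{\mathbf w}\le P$ and $J_{\mathbf w}\ge J$ are, respectively, the two halves of

$$\frac{\mathbf w^T\boldsymbol\Omega_{\mathsf P}\mathbf w}{P_\xi}\ \le\ \xi^2\ \le\ \mathbf w^T\Big(\frac{\boldsymbol\Omega_{\mathsf{JN}}}{J}-\boldsymbol\Omega_{\mathsf{JD}}\Big)\mathbf w.\tag{8}$$

The left end minus the right end is $\mathbf w^T\mathbf Z\mathbf w$.

**Lemma 1** *(Signal cancellation).* Let $P,J>0$, $\mathbf Z\mathbf v=\mathbf 0$ and $P_{\mathbf v}=P$. Then $J_{\mathbf v}=J$, and $\pm\mathbf v$ are the only vectors $\mathbf w$ with $P_{\mathbf w}\le P$ and $J_{\mathbf w}\ge J$.

*Proof.* At $\mathbf v$, the two ends of (8) agree and the left end is $\xi^2$. Thus $J_{\mathbf v}=J$, and in particular $\mathbf b^T\mathbf v\ne0$.

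Any $\mathbf w$ satisfying (8) can therefore be written as $c\mathbf v+\mathbf r$ with $\mathbf b^T\mathbf r=0$. Since $\mathbf Z$ is symmetric and $\mathbf Z\mathbf v=\mathbf 0$,

$$0\ \ge\ \mathbf w^T\mathbf Z\mathbf w\ =\ \mathbf r^T\mathbf Z\mathbf r\ =\ \mathbf r^T\Big(\frac{\boldsymbol\Omega_{\mathsf P}}{P_\xi}+\boldsymbol\Omega_{\mathsf{JD}}\Big)\mathbf r.\tag{9}$$

The last matrix is positive definite, so $\mathbf r=\mathbf 0$. Now (8) reads $c^2\xi^2\le\xi^2\le c^2\xi^2$, and $c=\pm1$. ∎

*Optimality.* Every nonzero null vector can be scaled to have power $P$. So Lemma 1 gives

$$\mathbf Z(P,J)\text{ singular}\quad\Longrightarrow\quad J_{\mathsf{opt}}(P)=J\ \text{ and }\ P_{\mathsf{opt}}(J)=P,\tag{10}$$

with both optima attained exactly at $\pm\mathbf v$.

*Eigenvalues.* Put $\mathbf B=\boldsymbol\Omega_{\mathsf{JD}}+\boldsymbol\Omega_{\mathsf P}/P_\xi\succ0$. The equation $\mathbf Z\mathbf v=\mathbf 0$ can be written in either of the forms

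$$\boldsymbol\Omega_{\mathsf{JN}}\mathbf v=J\,\mathbf B\mathbf v,\qquad \boldsymbol\Omega_{\mathsf P}\mathbf v=P_\xi\Big(\frac{\boldsymbol\Omega_{\mathsf{JN}}}{J}-\boldsymbol\Omega_{\mathsf{JD}}\Big)\mathbf v.\tag{11}$$

By (10), for fixed $P$ any positive eigenvalue of the first problem equals $J_{\mathsf{opt}}(P)$. For fixed $J$, any positive eigenvalue of the second equals $P_{\mathsf{opt}}(J)/\xi^2$.

*Existence.* Given $P>0$, take $J=\mathbf b^T\mathbf B^{-1}\mathbf b>0$. Then $\mathbf Z\mathbf B^{-1}\mathbf b=\mathbf b-\mathbf b=\mathbf 0$, so (10) applies and

$$J_{\mathsf{opt}}(P)=\mathbf b^T\mathbf B^{-1}\mathbf b=P\,\mathbf b^T\big(P\boldsymbol\Omega_{\mathsf{JD}}+\xi^2\boldsymbol\Omega_{\mathsf P}\big)^{-1}\mathbf b.\tag{12}$$

This function is continuous and tends to $0$ with $P$. By (4) it is nondecreasing with supremum $J_0^{\mathbf A}$, and by (10) it has $P_{\mathsf{opt}}$ as a left inverse, so it is strictly increasing. It therefore maps $(0,\infty)$ onto $(0,J_0^{\mathbf A})$. In particular, for every $J$ in that interval, $\mathbf Z(P,J)$ is singular for some $P>0$.

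Together with the evaluation of the endpoint $J_0^{\mathbf A}$ in the Appendix, this proves the theorem. In its statement, $\lambda_{\max}(\mathbf X,\mathbf Y)$ and $\lambda^{\mathsf{pos}}_{\min}(\mathbf X,\mathbf Y)$ are the largest and the smallest positive eigenvalue of $\mathbf X\mathbf v=\lambda\mathbf Y\mathbf v$.

**Theorem 2** *(Power-distortion tradeoff; Kar and Varshney [1, Theorem 1]).* For any topology $\mathbf A$, we have $J_0^{\mathbf A}=\lambda_{\max}(\boldsymbol\Omega_{\mathsf{JN}},\boldsymbol\Omega_{\mathsf{JD}})$. The function $J_{\mathsf{opt}}:(0,\infty)\to(0,J_0^{\mathbf A})$ is a bijection with inverse $P_{\mathsf{opt}}$, and

$$J_{\mathsf{opt}}(P)=\lambda_{\max}\Big(\boldsymbol\Omega_{\mathsf{JN}},\ \boldsymbol\Omega_{\mathsf{JD}}+\frac{\boldsymbol\Omega_{\mathsf P}}{P_\xi}\Big),\tag{13a}$$

$$P_{\mathsf{opt}}(J)=\xi^2\,\lambda^{\mathsf{pos}}_{\min}\Big(\boldsymbol\Omega_{\mathsf P},\ \frac{\boldsymbol\Omega_{\mathsf{JN}}}{J}-\boldsymbol\Omega_{\mathsf{JD}}\Big).\tag{13b}$$

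At each point $(P,J)$ of this curve, the eigenvectors for (13a) and for (13b) are the nonzero solutions of $\mathbf Z(P,J)\mathbf w=\mathbf 0$. Any of them, scaled so that $\mathbf w^T\boldsymbol\Omega_{\mathsf P}\mathbf w=P$, solves both problems in (4). The optimal weights are unique up to sign.

*Example:* Take $\mathbf A=\mathbf I$, known gains, and uncorrelated noise with variances $\sigma_n^2$. Then $b_n=g_nh_n$ and $\mathbf B$ is diagonal, so (12) gives the tradeoff of [3],

$$J_{\mathsf{opt}}(P)=\sum_{n=1}^N\frac{g_n^2h_n^2}{g_n^2\sigma_n^2+(\sigma_n^2+\eta^2h_n^2)/P_\xi}.$$

### C. Comparison with earlier proofs

Relative to [1], the proof dispenses with strong duality for a nonconvex program and with the multiplier. The route of [6] avoids these too, but to reach Theorem 2 it needs the following separate steps:

1. A rescaling argument shows that the power constraint is active.
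2. A first quotient is maximized, by the Rayleigh–Ritz theorem or the Cauchy–Schwarz inequality.
3. A rescaling argument shows that the information constraint is active.
4. A second quotient, generally indefinite, is whitened by $\boldsymbol\Omega_{\mathsf P}^{1/2}$ and maximized by the Rayleigh–Ritz theorem.
5. The two solutions are matched, to show that the value functions are inverse and the weights coincide.

Lemma 1 replaces all five by the single line (9). What remains is existence, for which we used one explicit null vector and the intermediate value theorem. For formula (12) alone, steps 1 and 2 are comparably short. The saving is that here the same argument also yields the rest of the theorem.

*Remark:* The cancellation works because $\boldsymbol\Omega_{\mathsf{JN}}$ has rank one. This is no added hypothesis: by (5), it holds for every topology and all gain statistics in [1]. The Rayleigh–Ritz route applies also to numerators of higher rank, which do not arise in this model.

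## IV. Conclusion

We gave a direct proof of the cumulative power-distortion tradeoff for linear coherent estimation with spatial collaboration. The power and information requirements together force $\mathbf w^T\mathbf Z\mathbf w\le0$. Cancelling the signal with a null vector of $\mathbf Z$ preserves this quantity and leaves only power and noise. Hence the suitably scaled null vector is, up to sign, the only weight vector that meets both requirements.

## Appendix: The Infinite-Power Endpoint

We show that $\sup_{\mathbf w}J_{\mathbf w}=\lambda_{\max}(\boldsymbol\Omega_{\mathsf{JN}},\boldsymbol\Omega_{\mathsf{JD}})$, an identification used without proof in [1]. Since $\boldsymbol\Omega_{\mathsf{JD}}$ may be singular, we follow the usual conventions. A vector annihilated by both matrices is not counted as an eigenvector, and a vector annihilated only by $\boldsymbol\Omega_{\mathsf{JD}}$ has eigenvalue $\infty$.

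If $\mathbf q$ has eigenvalue $\infty$, then $J_{c\mathbf q}=c^2(\mathbf b^T\mathbf q)^2/\xi^2$ is unbounded in $c$, and both sides are infinite.

Otherwise $\mathbf b$ is orthogonal to the null space of $\boldsymbol\Omega_{\mathsf{JD}}$, so $\mathbf b=\boldsymbol\Omega_{\mathsf{JD}}\mathbf v$ for some $\mathbf v$. This $\mathbf v$ is an eigenvector with eigenvalue $\lambda=\mathbf b^T\mathbf v=\mathbf v^T\boldsymbol\Omega_{\mathsf{JD}}\mathbf v$, which is positive because $\boldsymbol\Omega_{\mathsf{JD}}\succeq0$ and $\boldsymbol\Omega_{\mathsf{JD}}\mathbf v\neq\mathbf 0$. An eigenvector $\mathbf q$ with eigenvalue $\mu\neq0$ has $\mathbf b^T\mathbf q\ne0$, and multiplying its equation by $\mathbf v^T$ gives $\lambda\,\mathbf b^T\mathbf q=\mu\,\mathbf b^T\mathbf q$. So $\lambda$ is the only nonzero eigenvalue. Finally, writing $\mathbf w=c\mathbf v+\mathbf r$ with $\mathbf b^T\mathbf r=0$ gives

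$$J_{\mathbf w}=\frac{c^2\lambda^2}{c^2\lambda+\mathbf r^T\boldsymbol\Omega_{\mathsf{JD}}\mathbf r+\xi^2},$$

whose supremum is $\lambda$. ∎
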